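\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}

\begin{document}
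\title[A Universal Differentiability Set for Intrinsic Graphs]{A Compact Null Universal Differentiability Set for Intrinsic Lipschitz Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\He^n=\W\V$ be a splitting of the Heisenberg group with $\V$ horizontal of dimension $k<n$. We construct a compact Lebesgue null set in $\W$ which contains a point of intrinsic differentiability of every intrinsic Lipschitz function $\W\to\V$. Thus the Rademacher theorem for intrinsic graphs has no converse for sets in these codimensions, although, as we also show, it has one for measures. The construction also applies to hypersurfaces in every step two Carnot group of rank at least three. The point is sampled from a Riesz product on the graph, whose directions are selected by Doob's upcrossing strategy.
\end{abstract}

\maketitle

\section{Introduction}

A theorem asserting differentiability almost everywhere invites a converse question: can every null set be exceptional? For Lipschitz functions on the line the answer is yes \cite{Zah46}. Preiss \cite{Pre90} found that in $\R^n$, $n>1$, it is no: some null sets contain a point of differentiability of every real-valued Lipschitz function. Such \emph{universal differentiability sets} can be compact and of dimension one \cite{DM11, DyM16}. Preiss and Speight \cite{PrS15} obtained null universal sets for maps $\R^n\to\R^m$ whenever $m<n$. For $m\geq n$ there are none, by the results announced in \cite{ACP10, CJ}.

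The Heisenberg group $\He^n$ has two Rademacher theorems. The first is Pansu's theorem on functions which are Lipschitz for the Carnot-Carath\'eodory distance. Pinamonti and Speight \cite{PS17} constructed a null universal set for real-valued functions of this kind, and their result has been extended to further Carnot groups \cite{LPS19, PS20}. For measures, Pansu's theorem does have a converse \cite{DMMPR}, as does the Euclidean theorem \cite{AM16, DR16}.

The second theorem concerns intrinsic Lipschitz graphs. These replace Lipschitz submanifolds in the theory of rectifiability in $\He^n$, and they are a key tool in \cite{NY18}. They are almost everywhere intrinsically differentiable. This was proved for hypersurfaces in \cite{FSSC11}, and for hypersurfaces of step two groups in \cite{FMS14}. Higher codimension, still open when \cite{PS17} was written, was settled by Vittone \cite{Vit22} for all codimensions $k\leq n$. As far as we know, the converse question for this theorem has not been answered in any case.

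Our main result, Theorem \ref{main}, answers it for every $k<n$: \emph{there is one compact null set on which every intrinsic Lipschitz function of codimension $k$ has a point of intrinsic differentiability.} The same is true for hypersurfaces in all step two Carnot groups of rank at least three. Theorem \ref{measures} shows that in $\He^n$ no singular measure is universal in the almost everywhere sense.

The problem differs from the earlier ones in being nonlinear. An intrinsic Lipschitz function is Lipschitz for a distance which depends on the function itself, and its intrinsic derivatives are Burgers-type expressions. The horizontal curves in the graph also depend on the function, and the sum of two intrinsic Lipschitz functions need not be intrinsic Lipschitz. The proofs in \cite{Pre90, PrS15, PS17} maximize derivatives along curves or surfaces which are available in advance. Our argument is probabilistic and involves no maximization.

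In Section \ref{sec:measures} we project a graph along the horizontal subgroups close to the target $\V$ and pull back Lebesgue measure. The densities of the resulting measures are polynomials in the intrinsic differential. We call them Jacobians; they play the part of the boundaryless current in \cite{Vit22}. A Jacobian is almost orthogonal to rapid oscillations in directions transverse to the subgroup which defines it, at a rate depending only on the Lipschitz constant.

In Section \ref{sec:set} we define the null set by a condition on lacunary cosine sums. We also construct a smooth family $P_\theta$ of combinations of Jacobians. Each $P_\theta$ is insensitive to oscillations in some direction $\nu(\theta)$, while the gradient $\nabla_\theta P_\theta$ determines the whole differential. In Section \ref{sec:diff} we show that convergence of the local averages of this gradient implies intrinsic differentiability.

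In Section \ref{sec:construction} we choose nested cubes on the graph at random. Think of the averages of $\nabla_\theta P_\theta$ as prices and of $\theta$ as a portfolio. We trade by Doob's upcrossing strategy, which makes an unbounded profit unless the prices converge. At each step the next cube is biased by a cosine in the direction $\nu(\theta)$. This keeps the game fair for the portfolio actually held, so the prices converge, and it drives the limit point into the null set. The use of a measure which is singular in a single direction comes from \cite{PrS15}, and the convergent sequence of portfolios resembles the linear perturbations in \cite{Pre90}. Doob's strategy was applied to differentiability in \cite{BMN16, FKNS14}, there in order to construct non-differentiable functions. Section \ref{sec:converse} treats measures.

Two questions remain. We do not try to make the dimension of the set small. We also do not decide the case $k=n$, which includes $\He^1$; Remark \ref{rem:sharp} explains why sets of our form cannot be expected to work there.

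\section{Preliminaries}

A Carnot group of step two is a vector space $\G=\g_1\oplus\g_2$ with an antisymmetric bilinear map $[\cdot,\cdot]\colon\g_1\times\g_1\to\g_2$ whose image spans $\g_2$. The product and the dilations are
\[(z,t)(z',t')=\bigl(z+z',\,t+t'+\tfrac12[z,z']\bigr),\qquad \delta_r(z,t)=(rz,r^2t).\]
Its rank is $\dim\g_1$. We fix an inner product, write $|\cdot|$ for Euclidean and operator norms, and identify $z\in\g_1$ with $(z,0)$ and with the corresponding left-invariant vector field. Let $d$ be the Carnot-Carath\'eodory distance and $\|p\|=d(0,p)$. Then $\|(z,0)\|=|z|\leq\|(z,t)\|$, and $\|(z,t)\|$ is comparable to $|z|+|t|^{1/2}$. In $\He^n$ we have $\g_2=\R$, and $\g_1$ has an orthonormal basis $X_1,\dots,X_n,Y_1,\dots,Y_n$ whose only nonzero brackets are $[X_i,Y_i]=-[Y_i,X_i]=1$.

Fix a $k$-dimensional subspace $\V\subset\g_1$ with $[\V,\V]=0$. Let $U$ be its orthogonal complement in $\g_1$, and put
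\[\W=U\oplus\g_2,\qquad D=\dim U,\qquad q=D+2\dim\g_2.\]
Then $\W$ is a normal subgroup and $\G=\W\V$. For $p=(z,t)$ we denote by $u(p)\in U$ and $v(p)\in\V$ the components of $z$, and we set $\pi_0(p)=p\cdot(-v(p))\in\W$.

\begin{definition}
The graph of $\varphi\colon\W\to\V$ is $S=\{w\varphi(w):w\in\W\}$. For $L\geq1$, we call $\varphi$ and $S$ \emph{intrinsic $L$-Lipschitz} if
\begin{equation}\label{lip}
d(p,p')\leq L\|\pi_0(p^{-1}p')\|\qquad\text{for all }p,p'\in S.
\end{equation}
We call $\varphi$ \emph{intrinsically differentiable} at $w$, or at $p=w\varphi(w)$, if there is $A=A(p)\in\Hom(U,\V)$ such that
\[v(p')-v(p)-A\bigl(u(p')-u(p)\bigr)=o(d(p,p'))\qquad\text{as }p'\to p\text{ in }S.\]
\end{definition}

Up to the value of $L$, \eqref{lip} is the usual cone condition \cite{FS16}. The blow-up $S_{p,r}=\delta_{1/r}(p^{-1}S)$ is the graph of an intrinsic $L$-Lipschitz function $\varphi_{p,r}$ vanishing at $0$. Differentiability at $p$ means that $\varphi_{p,r}\to A\circ u$ locally uniformly as $r\to0$, which is the definition in \cite{Vit22}. For $e\in U$ there is $p'\in S$ with $\pi_0(p^{-1}p')=e$. It satisfies
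\begin{equation}\label{horizontal}
u(p')-u(p)=e,\qquad |v(p')-v(p)|\leq d(p,p')\leq L|e|.
\end{equation}
In particular $|A(p)|\leq L$.

\begin{assumptions}\label{ass}
Until the end of Section \ref{sec:construction} we are in one of two cases.
\begin{itemize}
\item[(H)] $\G=\He^n$ and $\V=\Span\{X_1,\dots,X_k\}$ with $1\leq k<n$. Here we write $Z=\Span\{X_i,Y_i:i>k\}$.
\item[(C)] $\G$ is any step two Carnot group of rank at least three, and $k=1$.
\end{itemize}
\end{assumptions}

The coordinates in (H) involve no loss of generality. Any horizontal subgroup of dimension $k$ is carried to this one by an automorphism. Replacing $\W$ by another homogeneous complement changes only the coordinates on $\G/\V$, not the graphs or their tangent planes.

We use the following theorem, which is \cite[Theorem 1.1]{Vit22} in case (H) and is proved in \cite{FMS14} in case (C).

\begin{theorem}\label{rademacher}
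Every intrinsic Lipschitz function $\W\to\V$ is intrinsically differentiable at Lebesgue almost every point of $\W$.
\end{theorem}

Here is the main result.

\begin{theorem}\label{main}
Under Assumptions \ref{ass} there is a compact set $N\subset\W$ of Lebesgue measure zero such that every intrinsic Lipschitz function $\varphi\colon\W\to\V$ is intrinsically differentiable at a point of $N$. Such points can be found arbitrarily close to $0$.
\end{theorem}

From now on $L$ is fixed, and $C$ denotes constants depending only on $\G$, $\V$ and $L$. The set $N$ will not depend on $L$.

\section{Projections and measures on intrinsic Lipschitz graphs}\label{sec:measures}

We attach to a graph one measure for each horizontal subgroup near $\V$ (Lemma \ref{basic}). We then compute their densities (Lemma \ref{density}) and test them against oscillating functions (Lemma \ref{oscillation}).

Call $T\in\Hom(\V,U)$ \emph{abelian} if $\V_T=\{v+Tv:v\in\V\}$ satisfies $[\V_T,\V_T]=0$. Then $\V_T$ is a subgroup, and each $p\in\G$ is uniquely the product of
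\[\pi_T(p)=p\cdot\bigl(-v(p)-Tv(p)\bigr)\in\W\]
and an element of $\V_T$. The map $\pi_T$ commutes with dilations, and
\begin{equation}\label{piT}
u(\pi_T(p))=u(p)-Tv(p),\qquad \pi_T(gp)=\pi_T(g\,\pi_T(p)).
\end{equation}
If $g=w_0g_0$ with $w_0\in\W$ and $g_0\in\V_T$, then $\pi_T(gw)=w_0\,g_0wg_0^{-1}$ for $w\in\W$. Hence $w\mapsto\pi_T(gw)$ is an affine bijection of $\W$ which preserves Lebesgue measure.

By continuity and homogeneity there is $0<\tau<1/(2L)$ such that $\|\pi_T(g)\|\geq\|\pi_0(g)\|-\|g\|/(2L)$ whenever $|T|\leq\tau$. We call $T$ \emph{admissible} if it is abelian and $|T|\leq\tau$. For admissible $T$ and an intrinsic $L$-Lipschitz graph $S$, \eqref{lip} and \eqref{piT} give
\begin{equation}\label{cone}
d(p,p')\leq2L\|\pi_T(p^{-1}p')\|=2L\|\pi_T(p^{-1}\pi_T(p'))\|,\qquad p,p'\in S.
\end{equation}
Define a measure on $S$ by letting $m_T(E)=m_T^S(E)$ be the Lebesgue measure of $\pi_T(E)$. We write $m=m_0$.

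\begin{lemma}\label{basic}
Let $T$ be admissible and let $S$ be the graph of an intrinsic $L$-Lipschitz function $\varphi$.
\begin{enumerate}
\item The map $\pi_T\colon S\to\W$ is a homeomorphism. If $\sigma_T$ is its inverse, $p\in S$, $\|p\|\leq R$ and $|w-\pi_T(p)|\leq R$, then $d(p,\sigma_T(w))\leq C_R|w-\pi_T(p)|^{1/2}$.
\item The map $x\mapsto\delta_{1/r}(p^{-1}x)$ sends $r^{-q}m_T^S$ to $m_T^{S_{p,r}}$.
\item $C^{-1}r^q\leq m_T(S\cap B(p,r))\leq Cr^q$ for $p\in S$ and $r>0$.
\item If intrinsic $L$-Lipschitz functions $\varphi_i$, with graphs $S_i$, converge locally uniformly to $\varphi$, then $m_T^{S_i}\to m_T^S$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $w\mapsto\pi_T(p^{-1}w)$ is affine, vanishes at $\pi_T(p)$, and has coefficients bounded in terms of $\|p\|$. Therefore \eqref{cone} gives the estimate in (1) for $w\in\pi_T(S)$. It also shows that $\pi_T|_S$ is injective and proper. Taking $T=0$ we see that $\varphi$ is continuous. So $w\mapsto\pi_T(w\varphi(w))$ is a continuous, injective and proper self-map of $\W$. Its image is closed, and it is open by invariance of domain. This proves (1).

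Statement (2) follows from \eqref{piT} and the invariance of Lebesgue measure noted after it. For (3) we may then assume $p=0$ and $r=1$. By \eqref{cone} and (1), the set $\pi_T(S\cap B(0,1))$ contains $\{w:\|w\|<1/(2L)\}$, and it lies in $\pi_T(B(0,1))$.

For (4), let $\sigma_T^i$ correspond to $S_i$. For fixed $w$ the points $\sigma_T^i(w)$ are bounded by \eqref{cone}. Every limit point lies in $S$ and projects to $w$, so $\sigma_T^i(w)\to\sigma_T(w)$. If $f\in C_c(\G)$, all the functions $f\circ\sigma_T^i$ vanish outside $\pi_T(\operatorname{supp}f)$. Dominated convergence gives $\int_\W f\circ\sigma_T^i\to\int_\W f\circ\sigma_T$.
\end{proof}

By (1) with $T=0$ and the Arzel\`a-Ascoli theorem, the intrinsic $L$-Lipschitz functions vanishing at $0$ form a compact set for locally uniform convergence. For $A\in\Hom(U,\V)$ define the \emph{Jacobian}
\[J_T(A)=\det(I_{\V}-AT).\]

\begin{lemma}\label{density}
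If $T$ is admissible then $\mathrm{d}m_T=J_T(A(x))\dd m(x)$ on $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3), $m$ is doubling and $m_T=hm$ with $h$ bounded. By Theorem \ref{rademacher}, $m$-almost every $p$ is both a Lebesgue point of $h$ and a point of differentiability. Blow up at such a point and use Lemma \ref{basic}(2,4). We get $m_T^{S'}=h(p)m^{S'}$, where $S'$ is the graph of $A\circ u$ and $A=A(p)$. For $w=(u,t)$ the point $\pi_T(w\cdot Au)$ has the form $(u-TAu,\,t+b(u))$ with $b$ a polynomial. Hence $h(p)=|\det(I_U-TA)|$. This equals $J_T(A)$ because $|T||A|<1$.
\end{proof}

\begin{lemma}\label{oscillation}
Let $T$ be admissible, and let $\xi\in U$ be orthogonal to $T(\V)$. Suppose $\psi\colon S\to\R$ is Lipschitz and vanishes outside $B(p,r)$, where $p\in S$ and $r|\xi|\geq1$. Then
\[\Bigl|\int_S\psi(x)\,e^{i\langle\xi,u(x)\rangle}\dd m_T(x)\Bigr|\leq C\Lip(\psi)\,r^{q+1}(r|\xi|)^{-1/2}.\]
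\end{lemma}

\begin{proof}
By Lemma \ref{basic}(2) assume $p=0$ and $r=1$; the translation only multiplies the integral by a constant of modulus one. By \eqref{piT} we have $\langle\xi,u(x)\rangle=\langle\xi,u(\pi_T(x))\rangle$. So, with $\Psi=\psi\circ\sigma_T$ and $h=(\pi\xi/|\xi|^2,0)$, the integral equals
\[\int_\W\Psi(w)e^{i\langle\xi,u(w)\rangle}\dd w=\frac12\int_\W\bigl(\Psi(w)-\Psi(w+h)\bigr)e^{i\langle\xi,u(w)\rangle}\dd w.\]
The last integrand vanishes outside a fixed bounded set. By Lemma \ref{basic}(1) it is at most $C\Lip(\psi)|h|^{1/2}$ in modulus.
\end{proof}

\section{The universal differentiability set and a family of Jacobians}\label{sec:set}

We now define $N$ (Definition \ref{defN}) and the polynomials used to find a point in it (Lemma \ref{family}). Identify $U$ with $\R^D$ by an orthonormal basis. In case (H) this basis consists of the vectors $X_i,Y_i$ which lie in $U$. For $j\geq1$ put
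\[r_j=4^{-j^2},\quad K_j=4^{j^2+j},\qquad\text{so that}\qquad K_jr_j=4^j,\quad K_jr_{j+1}=4^{-j-1}.\]
Split the positive integers into consecutive intervals, called \emph{epochs}. The $i$-th epoch consists of $i$ consecutive \emph{blocks}, each of length $2^i$. Every $j$ in epoch $i$ satisfies $j\geq i$.

\begin{definition}\label{defN}
Let $H_i$ be the set of $u\in\R^D$ for which there are a block $I$ of epoch $i$ and a vector $\nu\in\mathbb{Z}^D$, $0<|\nu|\leq i$, with
\[2^{-i}\sum_{j\in I}\cos\bigl(2\pi K_j\langle\nu,u\rangle\bigr)\geq\frac18.\]
Set $N=\{w\in\W:|w|\leq1\text{ and }u(w)\in H_i\text{ for all }i\geq1\}$.
\end{definition}

\begin{lemma}\label{null}
The set $N$ is compact and has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Each $H_i$ is closed and $\mathbb{Z}^D$-periodic. For fixed $I$ and $\nu$ the cosines are orthogonal in $L^2([0,1]^D)$, so their average has squared norm $2^{-i-1}$. By Chebyshev's inequality, $H_i\cap[0,1]^D$ has measure at most $32\,i(2i+1)^D2^{-i}$. This tends to $0$.
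\end{proof}

Let $\mathcal{P}$ be the linear span of the $J_T$ with $T$ admissible. It is a finite-dimensional space of polynomials on $\Hom(U,\V)$, and it contains $1=J_0$.

\begin{lemma}\label{family}
There are a closed ball $\Theta$ in some $\R^\kappa$, with rational centre $\theta_*$, a smooth map $\theta\mapsto P_\theta\in\mathcal{P}$ defined near $\Theta$, and a map $\nu\colon\Theta\to U\setminus\{0\}$ taking rational points to rational points, with the following properties for every $\theta\in\Theta$.
\begin{enumerate}
\item $P_\theta=\sum_\alpha c_\alpha J_{T_\alpha}$, where $\sum_\alpha|c_\alpha|\leq C$, each $T_\alpha$ is admissible, and $\nu(\theta)$ is orthogonal to each $T_\alpha(\V)$.
\item The map $A\mapsto F_\theta(A):=\nabla_\theta P_\theta(A)\in\R^\kappa$ is injective on $\{|A|\leq L\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_0=Y_k$ in case (H), and let $\nu_0$ be the first basis vector of $U$ in case (C). Let $U_0$ be its orthogonal complement in $U$. In both cases $\dim U_0\geq k$.

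\medskip
\emph{The equations for $T$.} In case (C) every $T$ is abelian. In case (H) put $\tau_{ij}=\langle TX_j,Y_i\rangle$ for $i,j\leq k$. Then $T$ is abelian exactly when
\begin{equation}\label{abelian}
\tau_{ij}-\tau_{ji}+[TX_i,TX_j]=0\qquad\text{for }i<j\leq k.
\end{equation}
Consider these equations together with the $k$ equations expressing $\nu\perp T(\V)$. At $(T,\nu)=(0,\nu_0)$ their derivative in $T$ is surjective. In case (H) it is $T\mapsto((\tau_{ij}-\tau_{ji})_{i<j},(\tau_{kj})_j)$, and in case (C) it is a nonzero linear functional. It remains surjective at $(T,\nu_0)$ for small $T$.

Next, the abelian maps $\V\to U_0$ in any neighbourhood of $0$ span $\Hom(\V,U_0)$. This is clear in case (C). In case (H) the following maps satisfy \eqref{abelian}:
\begin{itemize}
\item rank one maps with values in $Z$;
\item maps with values in $\Span\{Y_1,\dots,Y_{k-1}\}$ for which $(\tau_{ij})$ is symmetric;
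\item for $i<j\leq k$, the map with $TX_i=\varepsilon X_n$, $TX_j=\varepsilon Y_n-\varepsilon^2Y_i$, and $TX_l=0$ for the other indices $l$.
\end{itemize}
The first kind spans $\Hom(\V,Z)$. The third then supplies the entries $\tau_{ij}$ with $i<j$, and the second supplies the remaining entries with $i<k$.

Choose a basis $(T_\alpha)$ of $\Hom(\V,U_0)$ consisting of small abelian maps. By the implicit function theorem there are abelian maps $T_\alpha(\nu)$, depending smoothly on $\nu$ near $\nu_0$, with $T_\alpha(\nu_0)=T_\alpha$ and $\nu\perp T_\alpha(\nu)(\V)$.

\medskip
\emph{Injectivity for small $A$.} For $\theta=((c_\alpha),\nu)$ define
\[P_\theta=\sum_\alpha c_\alpha J_{T_\alpha(\nu)},\qquad B(\theta)=\sum_\alpha c_\alpha T_\alpha(\nu),\qquad\nu(\theta)=\nu.\]
Since $\dim U_0\geq k$, there is a rational $\theta_*=(c_*,\nu_0)$ for which $B(\theta_*)$ is injective. We claim that the derivative of $B$ at $\theta_*$ is onto $\Hom(\V,U)$. The variations of $c$ give all of $\Hom(\V,U_0)$. Differentiating $\langle\nu,B(\theta)v\rangle=0$ in a direction $\dot\nu$ gives
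\[\langle\nu_0,\partial_{\dot\nu}B\,v\rangle=-\langle\dot\nu,B(\theta_*)v\rangle.\]
By injectivity of $B(\theta_*)$, every linear functional of $v$ occurs on the right. This proves the claim.

Since $J_T(A)=1-\tr(AT)+O(|A|^2)$, the derivative of $F_{\theta_*}$ at $A=0$ is $A\mapsto-\nabla_\theta\tr(AB(\theta))|_{\theta_*}$. By the claim it is injective. Hence there are $a>0$ and a closed ball $\Theta$ centred at $\theta_*$ such that $F_\theta$ is injective on $\{|A|\leq a\}$ for all $\theta\in\Theta$.

\medskip
\emph{Rescaling.} Let $0<\lambda<1$ be rational. In case (H) let $\Lambda\colon U\to U$ multiply $Y_1,\dots,Y_k$ by $\lambda$ and fix $Z$. In case (C) let $\Lambda$ be the identity. Replace $T_\alpha(\nu)$ by $\lambda\Lambda T_\alpha(\nu)$ and $\nu(\theta)$ by $\Lambda^{-1}\nu(\theta)$. Orthogonality is preserved. So is \eqref{abelian}, all of whose terms are multiplied by $\lambda^2$. Moreover $J_{\lambda\Lambda T}(A)=J_T(\lambda A\Lambda)$ and $|\lambda A\Lambda|\leq\lambda|A|$. For small $\lambda$ the new maps are admissible near $\Theta$ and $\lambda L\leq a$, which gives (1) and (2).
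\end{proof}

The components of $F_\theta$ belong to $\mathcal{P}$, since they are derivatives of a $\mathcal{P}$-valued map.

\section{Convergence of averages implies intrinsic differentiability}\label{sec:diff}

We first show that a graph with constant differential is a plane (Lemma \ref{constant}), and then deduce a criterion for differentiability at a single point (Proposition \ref{criterion}). In case (C) the lemma is essentially the classification of sets with constant normal from \cite{FSSC03}, and we follow that argument.

\begin{lemma}\label{constant}
Let $\varphi$ be intrinsic $L$-Lipschitz with $\varphi(0)=0$. If its differential equals a fixed $A_*$ almost everywhere, then $\varphi=A_*\circ u$.
\end{lemma}

\begin{proof}
\emph{Case (H).} Let $e\in Z$, let $\ell$ be a linear functional on $\V$, and put $Tv=\varepsilon\ell(v)e$. This map is admissible for small $\varepsilon$, and $J_T(A_*)=1-\varepsilon\ell(A_*e)$. Since $[\V,e]=0$, we have $\pi_T(w\varphi(w))=w\cdot(-\varepsilon\ell(\varphi(w))e)$. For $f\in C_c^\infty(\W)$, Lemma \ref{density} therefore gives
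\[\int_\W f\dd w=\bigl(1-\varepsilon\ell(A_*e)\bigr)\int_\W f\bigl(w\cdot(-\varepsilon\ell(\varphi(w))e)\bigr)\dd w.\]
By \eqref{cone} the last integrand is supported in a bounded set independent of $\varepsilon$. Differentiating at $\varepsilon=0$ shows that the left-invariant vector field $e$ on $\W$ annihilates $\varphi-A_*\circ u$ in the sense of distributions.

The commutator of the fields $X_n$ and $Y_n$ is $\partial_t$, so $\varphi$ is a function of $u$ alone. By \eqref{horizontal} this function is Lipschitz on $U$, and its classical derivative is $A_*$ almost everywhere. Hence it equals $A_*$.

\medskip
\emph{Case (C).} Let $X$ be a unit vector in $\V$, and use it to identify $\V$ with $\R$. The set $E=\{w\cdot sX:s<\varphi(w)\}$ is the interior of its closure, and $\partial E=S$. For $e\in U$ with $|e|\leq\tau$, the map $T\colon X\mapsto e$ is admissible. Each line $s\mapsto w\cdot s(X+e)$ meets $S$ exactly once. It lies in $E$ before that moment and outside $E$ afterwards, by continuous deformation to the case $e=0$. The coordinates $(w,s)$ on $\G$ have Jacobian one. So for $f\in C_c^\infty(\G)$,
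\[\int_E(X+e)f=\int_Sf\dd m_T=(1-A_*e)\int_Sf\dd m.\]
Comparing with $e=0$ gives $\int_EYf=0$ for $Y=e+(A_*e)X$. By linearity this holds for all $e\in U$. Thus $E$ is invariant under right multiplication by every such $Y$.

Also $E\cdot(-sX)\subset E$ for $s>0$. Conjugating by $aY$ gives $E\cdot(-sX,-as[Y,X])\subset E$. Let $s\to0$ with $as$ fixed. It follows that $\overline{E}$, and hence $E$, is invariant under all multiples of $[Y,X]$. It is also invariant under commutators of the vectors $Y$, and these brackets together span $\g_2$. So $S$ is invariant under right multiplication by the subgroup $\{(e+A_*e,t)\}$, which is the graph of $A_*\circ u$. Since $0\in S$, the two graphs coincide.
\end{proof}

For a function $f$ on $\G$ write $f_{p,r}(x)=f(\delta_{1/r}(p^{-1}x))$.

\begin{proposition}\label{criterion}
Let $\varphi$ be intrinsic $L$-Lipschitz with graph $S$. Suppose $p\in S$, $\theta\in\Theta$ and $g\in\R^\kappa$ satisfy
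\begin{equation}\label{weak}
\lim_{r\to0}r^{-q}\int_Sf_{p,r}(x)\bigl(F_\theta(A(x))-g\bigr)\dd m(x)=0
\end{equation}
for every compactly supported Lipschitz function $f$ on $\G$. Then $\varphi$ is intrinsically differentiable at $p$.
\end{proposition}

\begin{proof}
Let $\varphi'$, with graph $S'$ and differential $A'$, be a locally uniform limit of $\varphi_{p,r}$ along a sequence $r\to0$. Each component of $F_\theta-g$ is a linear combination of Jacobians $J_T$. By Lemma \ref{density} and Lemma \ref{basic}(2,4), the expression in \eqref{weak} converges along this sequence to $\int_{S'}f\,(F_\theta(A')-g)\dd m^{S'}$. Hence $F_\theta(A')=g$ almost everywhere.

By Lemma \ref{family}(2), $A'$ is almost everywhere equal to the unique $A_*$ with $|A_*|\leq L$ and $F_\theta(A_*)=g$. Lemma \ref{constant} gives $\varphi'=A_*\circ u$. This limit does not depend on the sequence, so by compactness $\varphi_{p,r}\to A_*\circ u$ as $r\to0$.
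\end{proof}

\section{Construction of a point where the averages converge}\label{sec:construction}

Fix an intrinsic $L$-Lipschitz function $\varphi$ with graph $S$. We construct a random point $p\in S$ (Algorithm \ref{alg}). It lies over $N$ with positive probability (Lemma \ref{inN}) and satisfies \eqref{weak} almost surely (Lemma \ref{flat}).

The space $(S,d,m)$ is complete and Ahlfors regular. From now on balls are taken in $S$. By Christ's theorem \cite[Theorem 11]{Chr90} there are $0<\eta\leq1$ and families $\mathcal{D}_j$ of open subsets of $S$, called cubes, with the following properties.
\begin{itemize}
\item The cubes in $\mathcal{D}_j$ are disjoint and cover almost all of $S$. Each cube in $\mathcal{D}_{j+1}$ lies in a cube in $\mathcal{D}_j$.
\item Each $Q\in\mathcal{D}_j$ has diameter at most $Cr_j$ and contains a ball of radius $r_j/C$.
\item $m\{x\in Q:d(x,S\setminus Q)\leq\beta r_j\}\leq C\beta^\eta m(Q)$ for $Q\in\mathcal{D}_j$ and $\beta>0$.
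\end{itemize}
Here $\mathcal{D}_j$ is the generation of Christ's cubes with size comparable to $r_j$. Write $\av_Q$ for the average over $Q$ with respect to $m$. We regard $P_\theta$ and $F_\theta$ as functions on $S$ by evaluating them at $A(x)$. Put $\varepsilon_j=2^{-\eta j/2}$.

\begin{lemma}\label{cubeosc}
Let $\theta\in\Theta$, let $\nu\in\mathbb{Z}^D\setminus\{0\}$ be parallel to $\nu(\theta)$, and let $c(x)=\cos(2\pi K_j\langle\nu,u(x)\rangle)$. Then for $Q\in\mathcal{D}_j$,
\[|\av_Qc|+|\av_Qc^2-\tfrac12|+|\av_Q(cP_\theta)|\leq C\varepsilon_j.\]
\end{lemma}

\begin{proof}
By Lemmas \ref{density} and \ref{family}(1) it suffices to bound $\int_Qe^{i\langle\xi,u\rangle}\dd m_T$ by $C\varepsilon_jr_j^q$. Here $\xi$ is $2\pi K_j\nu$ or $4\pi K_j\nu$, and $T$ is $0$ or one of the $T_\alpha$. Replace the indicator of $Q$ by $\psi(x)=\min\{1,d(x,S\setminus Q)/(\beta r_j)\}$. The error is at most $C\beta^\eta r_j^q$. Since $r_j|\xi|\geq4^j$, Lemma \ref{oscillation} bounds the new integral by $C\beta^{-1}2^{-j}r_j^q$. Take $\beta=2^{-j/2}$.
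\end{proof}

\medskip
\emph{Parameters.} Let $M$ bound $|P_\theta(A)|$ and the norms of its first two derivatives in $\theta$, for $\theta\in\Theta$ and $|A|\leq L$. List as $(e_\ell,a_\ell,b_\ell)$, $\ell\geq1$, all triples consisting of a standard basis vector of $\R^\kappa$ and rationals $-M\leq a_\ell<b_\ell\leq M$. Choose rational $\gamma_\ell>0$ such that $2\gamma_1$ is less than the radius of $\Theta$, and
\[\gamma_{\ell+1}\leq\gamma_\ell/2,\qquad16M\gamma_\ell\leq b_\ell-a_\ell.\]
Set $w_\ell=\gamma_\ell(b_\ell-a_\ell)$. For each rational $\theta\in\Theta$ fix $\hat\nu(\theta)\in\mathbb{Z}^D\setminus\{0\}$ parallel to $\nu(\theta)$. Finally choose integers $i_0<i_1<\cdots$ so large that
\begin{equation}\label{activation}
\Bigl|\hat\nu\Bigl(\theta_*+\sum_{l=1}^{\ell}\chi^l\gamma_le_l\Bigr)\Bigr|\leq i_\ell\qquad\text{for all }\ell\geq0\text{ and }\chi^1,\dots,\chi^\ell\in\{0,1\}.
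\end{equation}
We will later require the $i_\ell$ to be larger still. No constant $C$ below depends on them. Let $j_0$ be the first integer of epoch $i_0$. Say that $\ell\geq1$ is \emph{active} at time $j$ if $j$ lies in epoch $i_\ell$ or a later one.

\begin{algorithm}\label{alg}
Let $Q_{j_0}\in\mathcal{D}_{j_0}$ be a cube whose closure contains the point $\varphi(0)\in S$. Let $\theta_{j_0-1}=\theta_*$ and $\chi^\ell_{j_0-1}=0$ for all $\ell$. For $j\geq j_0$, given $Q_j$, proceed as follows.
\begin{enumerate}
\item Put $g_j=\av_{Q_j}F_{\theta_{j-1}}$.
\item If $\ell$ is active and $\langle g_j,e_\ell\rangle\leq a_\ell$, put $\chi_j^\ell=1$. If $\langle g_j,e_\ell\rangle\geq b_\ell$, put $\chi_j^\ell=0$. Otherwise put $\chi_j^\ell=\chi_{j-1}^\ell$.
\item Put $\theta_j=\theta_*+\sum_\ell\chi_j^\ell\gamma_\ell e_\ell$, $\nu_j=\hat\nu(\theta_j)$ and $c_j(x)=\cos(2\pi K_j\langle\nu_j,u(x)\rangle)$.
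\item Choose $Q_{j+1}$ at random among the cubes $Q\in\mathcal{D}_{j+1}$ inside $Q_j$, with probability proportional to $\int_Q(1+c_j/2)\dd m$.
\end{enumerate}
Let $p$ be the unique point common to the closures of the $Q_j$.
\end{algorithm}

The first cube exists because $\mathcal{D}_{j_0}$ is locally finite and has dense union. Only finitely many $\ell$ are active at any time, so $\theta_j$ is a rational point of $\Theta$. Let $\mathcal{F}_j$ be the $\sigma$-algebra generated by $Q_{j_0},\dots,Q_j$. Then $\theta_j$ and $c_j$ are $\mathcal{F}_j$-measurable. Since $1/2\leq1+c_j/2\leq3/2$, for every $Q\in\mathcal{D}_{j+1}$ inside $Q_j$ we have
\begin{equation}\label{comparable}
\frac{m(Q)}{3m(Q_j)}\leq\Prob(Q_{j+1}=Q\mid\mathcal{F}_j)\leq\frac{3m(Q)}{m(Q_j)}.
\end{equation}
By \eqref{activation}, $|\nu_j|\leq i\leq j$ when $j$ is in epoch $i$. So the oscillation of $c_j$ on a cube of $\mathcal{D}_{j+1}$ is at most $CjK_jr_{j+1}\leq C\varepsilon_j$. For bounded $\mathcal{F}_j$-measurable $h\colon S\to\R$ it follows that
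\[\Ex(\av_{Q_{j+1}}h\mid\mathcal{F}_j)=\frac{\av_{Q_j}\bigl((1+c_j/2)h\bigr)}{\av_{Q_j}(1+c_j/2)}+O(\varepsilon_j\sup|h|).\]
Together with Lemma \ref{cubeosc} this gives
\begin{align}
\Ex(\av_{Q_{j+1}}P_{\theta_j}\mid\mathcal{F}_j)&=\av_{Q_j}P_{\theta_j}+O(\varepsilon_j),\label{fair}\\
\Ex(\av_{Q_{j+1}}c_j\mid\mathcal{F}_j)&=\tfrac14+O(\varepsilon_j).\label{bias}
\end{align}

The next lemma is Doob's upcrossing argument. It needs only the single approximate martingale identity \eqref{fair}. Let $n_\ell$ be the number of times $j$ with $\chi_j^\ell\neq\chi_{j-1}^\ell$.

\begin{lemma}\label{upcrossing}
There is $C_0$, independent of the $i_\ell$, such that $\sum_\ell w_\ell\,\Ex n_\ell\leq C_0$. Almost surely, the sequences $\theta_j$ and $g_j$ converge.
\end{lemma}

\begin{proof}
Write $\Delta_j^\ell=\chi_j^\ell-\chi_{j-1}^\ell$. If $\ell$ is the least index with $\Delta_j^\ell\neq0$, then $|\theta_j-\theta_{j-1}|\leq2\gamma_\ell$. Therefore
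\[M|\theta_j-\theta_{j-1}|^2\leq4M\sum_\ell\gamma_\ell^2|\Delta_j^\ell|\leq\frac14\sum_\ell w_\ell|\Delta_j^\ell|.\]
By Algorithm \ref{alg}(2),
\[\Delta_j^\ell\langle g_j,e_\ell\rangle\leq\Delta_j^\ell\,\frac{a_\ell+b_\ell}{2}-|\Delta_j^\ell|\,\frac{b_\ell-a_\ell}{2}.\]
Taylor's formula at $\theta_{j-1}$ now gives
\[\av_{Q_j}(P_{\theta_j}-P_{\theta_{j-1}})\leq\sum_\ell\gamma_\ell\Delta_j^\ell\,\frac{a_\ell+b_\ell}{2}-\frac14\sum_\ell w_\ell|\Delta_j^\ell|.\]
Summed over $j_0\leq j\leq J$, the first terms on the right telescope to at most $M\sum_\ell\gamma_\ell$. Summation by parts yields
\begin{align*}
&\sum_{j=j_0}^J\bigl(\av_{Q_{j+1}}P_{\theta_j}-\av_{Q_j}P_{\theta_j}\bigr)\\
&\qquad=\av_{Q_{J+1}}P_{\theta_J}-\av_{Q_{j_0}}P_{\theta_*}-\sum_{j=j_0}^J\av_{Q_j}(P_{\theta_j}-P_{\theta_{j-1}})\\
&\qquad\geq-2M-M\sum_\ell\gamma_\ell+\frac14\sum_\ell w_\ell\sum_{j=j_0}^J|\Delta_j^\ell|.
\end{align*}
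By \eqref{fair} the expectation of the left side is at most $C\sum_{j\geq1}\varepsilon_j$. Letting $J\to\infty$ proves the first assertion.

Almost surely, then, every $n_\ell$ is finite. Each $\chi_j^\ell$ is eventually constant, so $\theta_j$ converges. If $g_j$ did not converge, some $\ell$ would satisfy $\liminf\langle g_j,e_\ell\rangle<a_\ell<b_\ell<\limsup\langle g_j,e_\ell\rangle$. This would force $n_\ell=\infty$.
\end{proof}

Since $C_0$ does not depend on the $i_\ell$, we may and do assume that
\begin{equation}\label{late}
\sum_{\ell\geq1}\frac{C_0}{w_\ell i_\ell}\leq\frac14.
\end{equation}

\begin{lemma}\label{inN}
If $i_0$ is large enough, then $\pi_0(p)\in N$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
We always have $d(p,\varphi(0))\leq Cr_{j_0}$. For large $i_0$ this gives $|\pi_0(p)|\leq1$. It also gives $2\pi K_j|u(p)|\leq C4^{-j_0}\leq1$ for all $j<j_0$. Taking $\nu$ to be a basis vector, we see that $u(p)\in H_i$ for every $i<i_0$.

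Call an epoch $i\geq i_0$ \emph{busy} if each of its $i$ blocks contains a time at which some $\chi^\ell$ changes. A busy epoch contains at least $i$ changes, and $\chi^\ell$ changes only in epochs $i\geq i_\ell$. So the expected number of busy epochs is at most $\sum_\ell\Ex n_\ell/i_\ell$. This is at most $1/4$ by Lemma \ref{upcrossing} and \eqref{late}.

Let $Z_j=\av_{Q_{j+1}}c_j-\Ex(\av_{Q_{j+1}}c_j\mid\mathcal{F}_j)$. These are martingale differences with $\Ex Z_j^2\leq1$. Call a block $I$ of epoch $i\geq i_0$ \emph{unlucky} if $2^{-i}\sum_{j\in I}Z_j<-1/16$. By Chebyshev's inequality, the probability that some block is unlucky is at most $256\sum_{i\geq i_0}i2^{-i}$. This is at most $1/4$ for large $i_0$.

Suppose that no epoch is busy and no block is unlucky. Each epoch $i\geq i_0$ then has a block $I$ on which $\nu_j$ is a constant $\nu$, and $0<|\nu|\leq i$. By \eqref{bias} and the bound on the oscillation of $c_j$,
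\[c_j(p)\geq\tfrac14-C\varepsilon_j+Z_j\geq\tfrac3{16}+Z_j\]
when $i_0$ is large. Averaging over $I$ gives $u(p)\in H_i$. Since $u(\pi_0(p))=u(p)$, the lemma follows.
\end{proof}

It remains to pass from the sparse sequence of cubes $Q_j$ to all small balls around $p$.

\begin{lemma}\label{flat}
Almost surely \eqref{weak} holds with $\theta=\lim\theta_j$ and $g=\lim g_j$.
\end{lemma}

\begin{proof}
\emph{The point $p$ stays away from the boundaries.} If $d(p,S\setminus Q_j)<2/K_j$, then $Q_{j+1}$ lies within distance $C4^{-j}r_j$ of $S\setminus Q_j$. By \eqref{comparable} this has probability at most $C4^{-\eta j}$. So almost surely
\begin{equation}\label{inside}
B(p,2/K_j)\subset Q_j\qquad\text{for all large }j.
\end{equation}

\medskip
\emph{Cubes with a different average are sparse around $p$.} Fix a rational $\varepsilon>0$. Let $E_j$ be the union of the cubes $Q\in\mathcal{D}_{j+2}$ inside $Q_j$ for which
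\[|\av_QF_{\theta_j}-\av_{Q_j}F_{\theta_j}|>\varepsilon.\]
This set is determined by $\mathcal{F}_j$. Since $|F_{\theta'}-F_{\theta''}|\leq M|\theta'-\theta''|$, Lemma \ref{upcrossing} shows that $\av_{Q_j}F_{\theta_j}$ and $\av_{Q_{j+2}}F_{\theta_j}$ both tend to $g$. So almost surely $Q_{j+2}\subset E_j$ for only finitely many $j$.

Recall L\'evy's form of the Borel-Cantelli lemma \cite[12.15]{Wil91}. If events $B_n$ are adapted to a filtration $(\mathcal{G}_n)$, then almost surely finitely many of them occur exactly when $\sum_n\Prob(B_n\mid\mathcal{G}_{n-1})<\infty$. We apply this to even and odd $j$ separately and use \eqref{comparable} twice. It gives, almost surely,
\begin{equation}\label{summable}
\sum_jm(E_j)/m(Q_j)<\infty.
\end{equation}

Let $E_j^*$ be the union of those cubes $Q\in\mathcal{D}_{j+2}$ inside $Q_j$ whose closure contains a point $x$ with $m(E_j\cap B(x,s))>\varepsilon s^q$ for some $s\geq r_{j+2}$. On such a cube the Hardy-Littlewood maximal function of the indicator of $E_j$ is at least $\varepsilon/C$. By the weak type $(1,1)$ inequality, $m(E_j^*)\leq Cm(E_j)/\varepsilon$. Now \eqref{comparable} and \eqref{summable} give $\sum_j\Prob(Q_{j+2}\subset E_j^*\mid\mathcal{F}_j)<\infty$. By L\'evy's lemma again, almost surely for all large $j$,
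\begin{equation}\label{sparse}
m(E_j\cap B(p,s))\leq\varepsilon s^q\qquad\text{for all }s\geq r_{j+2}.
\end{equation}

\medskip
\emph{Conclusion.} Fix an outcome for which $\theta_j$ and $g_j$ converge, \eqref{inside} holds, and \eqref{sparse} eventually holds for each rational $\varepsilon>0$. Let $f$ be Lipschitz and vanish on $\{\|x\|\geq R\}$. For small $r$ choose $j$ with $1/K_{j+1}<Rr\leq1/K_j$. Then $r_{j+2}/r\leq R4^{-j-2}$, which tends to $0$ with $r$. So the cubes of $\mathcal{D}_{j+2}$ which meet $B(p,Rr)$ lie in $B(p,2Rr)\subset Q_j$.

On each of these cubes replace $f_{p,r}$ by one of its values there. This changes the integral in \eqref{weak} by $o(r^q)$. On the cubes outside $E_j$ the average of $F_\theta-g$ has norm at most $\varepsilon+o(1)$. By \eqref{sparse} the remaining cubes have total measure at most $\varepsilon(2Rr)^q$. Hence the expression in \eqref{weak} has norm at most $C_f\,\varepsilon+o(1)$, with $C_f$ independent of $\varepsilon$. Let $\varepsilon\to0$.
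\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $N$ of Definition \ref{defN} is compact and null by Lemma \ref{null}, and it does not depend on $L$. Given an intrinsic $L$-Lipschitz function $\varphi$, run Algorithm \ref{alg} with $i_0$ large. By Lemmas \ref{inN} and \ref{flat}, some outcome $p$ satisfies both $\pi_0(p)\in N$ and \eqref{weak}. By Proposition \ref{criterion}, $\varphi$ is intrinsically differentiable at $\pi_0(p)$. Since $d(p,\varphi(0))\leq Cr_{j_0}$, this point can be taken arbitrarily close to $0$.
\end{proof}

\begin{remark}\label{rem:sharp}
A Lipschitz map $f\colon U\to\V$ gives an intrinsic Lipschitz function $f\circ u$. By \eqref{horizontal}, intrinsic differentiability of $f\circ u$ at $w$ implies differentiability of $f$ at $u(w)$. The projection $u(N)$ is null, so Theorem \ref{main} contains a compact version of the theorem of \cite{PrS15} for maps $\R^{2n-k}\to\R^k$. When $k=n$ we have $\dim U=\dim\V$. In that case no set with null projection to $U$ can be universal, by \cite{Zah46} for $n=1$ and by the results announced in \cite{ACP10, CJ} for $n\geq2$.
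\end{remark}

\section{The converse for measures}\label{sec:converse}

The random point above has a singular distribution which depends on $\varphi$. The last theorem shows that in $\He^n$ no single singular distribution works for all $\varphi$. It includes the case $k=n$.

\begin{theorem}\label{measures}
Let $\G=\He^n$ and $\V=\Span\{X_1,\dots,X_k\}$ with $1\leq k\leq n$. Suppose $\mu$ is a Radon measure on $\W$ and every intrinsic Lipschitz function $\W\to\V$ is intrinsically differentiable $\mu$-almost everywhere. Then $\mu$ is absolutely continuous with respect to Lebesgue measure.
\end{theorem}

\begin{proof}
We may assume that $\mu$ has compact support. Regard $\W$ as a Euclidean space. By \cite[Theorem 1.1]{AM16} there are linear subspaces $V(\mu,w)\subset\W$ with two properties. First, every Lipschitz function is differentiable along $V(\mu,w)$ at $\mu$-almost every $w$. Second, some Lipschitz $f\colon\W\to\R$ has, at $\mu$-almost every $w$, no derivative in any direction outside $V(\mu,w)$. After multiplying by a cutoff, we may assume that $f$ has compact support.

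We claim that $\varphi_c=(f+c)X_1$ is intrinsic Lipschitz for $c=0,1$. Let $p,p'$ be the points of its graph over $w,w'$. Put $\omega=\pi_0(p^{-1}p')$, so that $d(p,p')\leq\|\omega\|+|f(w)-f(w')|$. We must bound the last term by a multiple of $\|\omega\|$. This is clear if $\|\omega\|\geq1$ or if $f(w)=f(w')=0$. Otherwise $p$ lies in a fixed bounded set. Since $w'=\pi_0(p\omega)$, the distance $|w'-w|$ is then at most a fixed multiple of $\|\omega\|$. This proves the claim.

Suppose $\varphi_c$ is intrinsically differentiable at $w=(u,t)$, and let $p=w\varphi_c(w)$. For $e\in U$ and $s\in\R$,
\[\pi_0(p\cdot se)=w+s\bigl(e,\ \tfrac12[u,e]+(f(w)+c)[X_1,e]\bigr).\]
By \eqref{horizontal}, $f$ has a derivative at $w$ in the direction of the vector in parentheses. So at $\mu$-almost every $w$ these vectors belong to $V(\mu,w)$, for all $e\in U$ and both values of $c$. With $e=Y_1$ their difference is $(0,1)$. Hence $V(\mu,w)=\W$, and every Lipschitz function on $\W$ is differentiable $\mu$-almost everywhere. By \cite[Theorem 1.14]{DR16}, this property implies that $\mu$ is absolutely continuous.
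\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP10} G. Alberti, M. Cs\"ornyei, D. Preiss, \emph{Differentiability of Lipschitz functions, structure of null sets, and other problems}, Proc. Int. Congress of Mathematicians (Hyderabad, 2010), Vol. III, 1379--1394.

\bibitem{AM16} G. Alberti, A. Marchese, \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016), 1--66.

\bibitem{BMN16} V. Brattka, J. S. Miller, A. Nies, \emph{Randomness and differentiability}, Trans. Amer. Math. Soc. 368 (2016), 581--605.

\bibitem{Chr90} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{CJ} M. Cs\"ornyei, P. Jones, \emph{Product formulas for measures and applications to analysis and geometry}, announcement.

\bibitem{DMMPR} G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti, F. Rindler, \emph{On the converse of Pansu's theorem}, Arch. Ration. Mech. Anal. 249 (2025).

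\bibitem{DR16} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal{A}$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{DM11} M. Dor\'e, O. Maleva, \emph{A compact null set containing a differentiability point of every Lipschitz function}, Math. Ann. 351 (2011), 633--663.

\bibitem{DyM16} M. Dymond, O. Maleva, \emph{Differentiability inside sets with Minkowski dimension one}, Michigan Math. J. 65 (2016), 613--636.

\bibitem{FMS14} B. Franchi, M. Marchi, R. Serapioni, \emph{Differentiability and approximate differentiability for intrinsic Lipschitz functions in Carnot groups and a Rademacher theorem}, Anal. Geom. Metr. Spaces 2 (2014), 258--281.

\bibitem{FS16} B. Franchi, R. Serapioni, \emph{Intrinsic Lipschitz graphs within Carnot groups}, J. Geom. Anal. 26 (2016), 1946--1994.

\bibitem{FSSC03} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. 13 (2003), 421--466.

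\bibitem{FSSC11} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{Differentiability of intrinsic Lipschitz functions within Heisenberg groups}, J. Geom. Anal. 21 (2011), 1044--1084.

\bibitem{FKNS14} C. Freer, B. Kjos-Hanssen, A. Nies, F. Stephan, \emph{Algorithmic aspects of Lipschitz functions}, Computability 3 (2014), 45--61.

\bibitem{LPS19} E. Le Donne, A. Pinamonti, G. Speight, \emph{Universal differentiability sets and maximal directional derivatives in Carnot groups}, J. Math. Pures Appl. 121 (2019), 83--112.

\bibitem{NY18} A. Naor, R. Young, \emph{Vertical perimeter versus horizontal perimeter}, Ann. of Math. 188 (2018), 171--279.

\bibitem{PS17} A. Pinamonti, G. Speight, \emph{A measure zero universal differentiability set in the Heisenberg group}, Math. Ann. 368 (2017), 233--278.

\bibitem{PS20} A. Pinamonti, G. Speight, \emph{Universal differentiability sets in Carnot groups of arbitrarily high step}, Israel J. Math. 240 (2020), 445--502.

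\bibitem{Pre90} D. Preiss, \emph{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. 91 (1990), 312--345.

\bibitem{PrS15} D. Preiss, G. Speight, \emph{Differentiability of Lipschitz functions in Lebesgue null sets}, Invent. Math. 199 (2015), 517--559.

\bibitem{Vit22} D. Vittone, \emph{Lipschitz graphs and currents in Heisenberg groups}, Forum Math. Sigma 10 (2022), e6.

\bibitem{Wil91} D. Williams, \emph{Probability with Martingales}, Cambridge University Press, 1991.

\bibitem{Zah46} Z. Zahorski, \emph{Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue}, Bull. Soc. Math. France 74 (1946), 147--178.

\end{thebibliography}

\end{document}
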